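\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Competition in the unstirred chemostat and in the gradostat.
Uniqueness and global stability of coexistence states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the global dynamics of the unstirred chemostat of Hsu and Waltman,
\[
\begin{cases}
S_t=dS_{xx}-f_1(S)u-f_2(S)v, & 0<x<1,\\
u_t=du_{xx}+f_1(S)u,\qquad v_t=dv_{xx}+f_2(S)v, & 0<x<1,
\end{cases}
\]
in which two species compete for a nutrient supplied at $x=0$, and
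$f_i(S)=m_iS/(a_i+S)$. For all parameter values with $f_1\not\equiv f_2$, one
steady state attracts every positive solution. In particular, there is at most
one coexistence state, and it exists exactly when each species can invade the
other. It is then globally and exponentially stable. This answers the
uniqueness question left open by Hsu and Waltman in 1993. The result holds for
all increasing growth functions for which $f_1'/f_2'$ is strictly monotone, for
flow reactors, and for the gradostat with any number of vessels in a row. We
also prove two negative results. Whenever $f_1'/f_2'$ is not monotone, an
unstable coexistence state occurs for suitable parameters. In every dimension
$N\ge2$, uniqueness fails even for Monod growth functions.
\end{abstract}

\section{Introduction and Statement of the Main Results}

A chemostat is a vessel in which micro-organisms grow on a continuously supplied
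nutrient. It is the basic laboratory model of competition for a resource (see
\cite{SmWa}). In a well stirred vessel with one limiting nutrient, generically
at most one species survives (\cite{HHW}). To find out whether a nutrient
gradient changes this outcome, So and Waltman \cite{SoWa} and Hsu and Waltman
\cite{HsWa} studied the unstirred chemostat,
\begin{equation}\label{HW}
\begin{cases}
S_t=dS_{xx}-f_1(S)u-f_2(S)v, & 0<x<1,\\
u_t=du_{xx}+f_1(S)u,\qquad v_t=dv_{xx}+f_2(S)v, & 0<x<1,\\
S_x=-S^0,\quad u_x=v_x=0, & x=0,\\
S_x+\gamma S=u_x+\gamma u=v_x+\gamma v=0, & x=1.
\end{cases}
\end{equation}
Here $S$ is the nutrient concentration and $u,v$ are the densities of the two
species. The positive constants $d$, $S^0$ and $\gamma$ measure diffusion, supply
and washout. The classical growth functions are those of Monod,
\begin{equation}\label{monod}
f_i(s)=\frac{m_is}{a_i+s},\qquad m_i,a_i>0,\quad i=1,2.
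\end{equation}

We treat \eqref{HW} as a member of the larger family
\begin{equation}\label{P}
\begin{cases}
S_t=\cL S-f_1(S)u-f_2(S)v, & 0<x<1,\\
u_t=\cL u+f_1(S)u,\qquad v_t=\cL v+f_2(S)v, & 0<x<1,\\
BS=(S^0,0),\qquad Bu=Bv=0,
\end{cases}
\end{equation}
where
\[
\cL w=\frac{1}{\rho(x)}\big(p(x)w_x\big)_x,\qquad
Bw=\big(-w_x(0)+\gamma_0w(0),\ w_x(1)+\gamma_1w(1)\big).
\]
This family also contains the flow reactor of \cite{BDJS} with equal motilities
and no cell death. For that model $\cL=d\partial_{xx}-\nu\partial_x$,
$\gamma_0=\nu/d$ and $\gamma_1=0$.

It has been known since \cite{SoWa,HsWa} that the two species can coexist in
\eqref{HW}. The objective of this paper is to decide whether the coexistence
state is unique and stable, and whether the outcome of the competition can
depend on the initial data. We first fix the notation and describe earlier work,
and then state the results.

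\subsection{Notations and standing assumptions}

The following hypothesis is in force throughout.

\medskip
\noindent{\bf (H)} {\it $p,\rho\in C^2([0,1])$ are positive, $S^0>0$,
$\gamma_0,\gamma_1\ge0$ and $\gamma_0+\gamma_1>0$. For $i=1,2$,
$f_i\in C^2([0,\infty))$, $f_i(0)=0$ and $f_i'>0$ on $(0,\infty)$.}
\medskip

\noindent The positive results require in addition

\medskip
\noindent{\bf (H1)} {\it On $(0,\infty)$, the function $f_1'/f_2'$ is either
strictly monotone or a constant different from $1$.}
\medskip

\noindent For the Monod functions,
\[
\frac{f_1'(s)}{f_2'(s)}=\frac{m_1a_1}{m_2a_2}\Big(\frac{a_2+s}{a_1+s}\Big)^2,
\]
so {\bf (H1)} says only that the two species are not identical. We extend $f_i$
by $f_i(s)=s$ for $s<0$. The extension is locally Lipschitz and strictly
increasing on $\R$.

For $w\in H^1(0,1)$ and $q\in C([0,1])$, let
\begin{gather*}
\cE(w)=\int_0^1p\,(w')^2+\gamma_0p(0)w(0)^2+\gamma_1p(1)w(1)^2,\\
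\Lambda(q)=\max\Big\{\int_0^1\rho qw^2-\cE(w)\ :\ \int_0^1\rho w^2=1\Big\}.
\end{gather*}
Then $\Lambda(q)$ is the principal eigenvalue of $\cL+q$ under the conditions
$Bw=0$. It is simple, and no other eigenvalue has a positive eigenfunction. It is
continuous and strictly increasing in $q$, and $\Lambda(0)<0$.

Let $z$ be the solution of $\cL z=0$, $Bz=(S^0,0)$. Initial data
$(S_0,u_0,v_0)$ are always continuous and nonnegative. The solution of \eqref{P}
stays nonnegative, and $Z=S+u+v-z$ solves $Z_t=\cL Z$, $BZ=0$. Hence the solution
is global and
\begin{equation}\label{Z}
\|Z(\cdot,t)\|_\infty\le Ce^{\Lambda(0)t}\|Z(\cdot,0)\|_\infty .
\end{equation}
We call the solution {\it positive} if $u_0\not\equiv0$ and $v_0\not\equiv0$. In
that case $u,v>0$ on $[0,1]$ for all $t>0$.

Steady states are understood to be nonnegative. A {\it coexistence state} is a
steady state with $u,v>0$. Following the terminology of \cite{HoSi}, we call a
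steady state {\it saturated} if
\[
\Lambda(f_1(S))\le0\quad\text{and}\quad\Lambda(f_2(S))\le0 .
\]
The eigenvalue of a species that is present equals zero. So the condition means
that no absent species can invade, and every coexistence state satisfies it.

If $\Lambda(f_i(z))>0$, let $\theta_i$ be the unique positive solution of
$\cL\theta+f_i(z-\theta)\theta=0$, $B\theta=0$ (see Lemma \ref{scalar}).
Otherwise let $\theta_i=0$. The single species states and the invasion rates are
\begin{gather*}
E_1=(z-\theta_1,\theta_1,0),\qquad E_2=(z-\theta_2,0,\theta_2),\\
\Lambda_1=\Lambda(f_1(z-\theta_2)),\qquad \Lambda_2=\Lambda(f_2(z-\theta_1)).
\end{gather*}

\subsection{Results established in earlier works}

So and Waltman \cite{SoWa} obtained coexistence states of \eqref{HW} by
bifurcation. Hsu and Waltman \cite{HsWa} used \eqref{Z} to reduce \eqref{HW} to
a monotone system. They proved that both species persist, and that a coexistence
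state exists, when $\Lambda_1,\Lambda_2>0$. In this case the theory of monotone
systems traps all positive solutions between two ordered coexistence states (see
\cite{HSW} and \cite[Chapter 10]{SmWa}). It does not show that these two states
are equal, and it does not exclude that $E_1$ and $E_2$ are both stable.

Wu \cite{Wu} constructed a global branch of coexistence states in any dimension.
Nie and Wu \cite{NiWu} proved uniqueness and determined stability by a
Lyapunov--Schmidt reduction. Their result requires a nondegeneracy condition and
maximal growth rates in a restricted range. Shi, Wu and Zou \cite{SWZ} studied how
coexistence depends on the diffusion rate. To our knowledge, uniqueness and
stability in \eqref{HW} for general parameters have remained open.

The same question arose earlier for the gradostat, a row of $n$ stirred vessels
with nutrient supplied at one end. J\"ager, So, Tang and Waltman \cite{JSTW}
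proved uniqueness and global stability for $n=2$. Smith, Tang and Waltman
\cite{STW} obtained persistence for general $n$ and left uniqueness open.
Hofbauer and So \cite{HoSo} took up this problem and showed that, in more general
gradostats with more than two vessels, a coexistence state can be unstable.

For Lotka--Volterra kinetics more is known. He and Ni \cite{HeNi} determined the
global dynamics under weak competition by proving that every coexistence state is
linearly stable; see \cite{FRLG} for variable coefficients. Their integral
estimates do not directly cover \eqref{P}, where the interaction matrix is
singular at every point and $f_1'(S)/f_2'(S)$ varies with $x$. For predator--prey
systems, uniqueness on an interval is due to L\'opez-G\'omez and Pardo
\cite{LGPa}; see \cite{LGMH} for a recent account.

\subsection{Main results}

Our first theorem describes the dynamics of \eqref{P} completely, including the
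cases in which an invasion rate vanishes.

\begin{tm}[Uniqueness and global attractivity]\label{T1}
Assume {\bf (H1)}. Then \eqref{P} has exactly one saturated steady state
$E^*=(S^*,u^*,v^*)$, and every positive solution converges to $E^*$ uniformly on
$[0,1]$ as $t\to\infty$. This state is identified as follows.
\begin{description}
\item[(i)] If $\Lambda_2\le0$, then $E^*=E_1$ and there is no coexistence state.
\item[(ii)] If $\Lambda_1\le0$, then $E^*=E_2$ and there is no coexistence state.
\item[(iii)] If $\Lambda_1>0$ and $\Lambda_2>0$, then $E^*$ is a coexistence
state, and it is the only one.
\end{description}
\end{tm}

\begin{tm}[Exponential stability]\label{T2}
Assume {\bf (H1)} and $\Lambda_1,\Lambda_2>0$. Then $E^*$ is linearly stable.
There is $\alpha>0$ such that each positive solution satisfies, for some $M>0$,
\[
\|(S,u,v)(\cdot,t)-E^*\|_\infty\le Me^{-\alpha t},\qquad\forall\,t\ge0 .
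\]
\end{tm}

\begin{tm}[The coexistence region]\label{T3}
Let $f_1,f_2$ be given by \eqref{monod} with $a_1\ne a_2$, and suppose that
$\theta_1\not\equiv0$. Fix all parameters except $m_2$. There are
$0<m_*<m^*<\infty$ such that $E^*=E_1$ for $m_2\le m_*$, $E^*$ is a coexistence
state for $m_*<m_2<m^*$, and $E^*=E_2$ for $m_2\ge m^*$. The state $E^*$ is
continuous in $m_2$, with $u^*$ nonincreasing and $v^*$ nondecreasing.
\end{tm}

\begin{rk}
\begin{description}
\item[(i)] Cases (i) and (ii) of Theorem \ref{T1} overlap only if $E_1=E_2$, that
is, if neither species can survive alone. Thus bistability never occurs.
\item[(ii)] Replace $\cL$ in the three equations by $d_0\cL$, $d_1\cL$, $d_2\cL$,
and keep the boundary conditions. If $(S,u,v)$ is a steady state of this system,
then $(S,d_1u/d_0,d_2v/d_0)$ is a steady state of \eqref{P} with growth functions
$f_i/d_i$. So if $f_1'/f_2'$ is strictly monotone, there is at most one
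coexistence state for all $d_0,d_1,d_2>0$. We make no claim about the dynamics
for unequal diffusion rates, or about more than two species.
\end{description}
\end{rk}

Next we consider the gradostat. For $n\ge2$ and positive numbers
$\rho_1,\dots,\rho_n$ and $p_0,\dots,p_n$, define $\cL$ on $\R^n$ by
\[
(\cL w)_j=\frac{p_j(w_{j+1}-w_j)-p_{j-1}(w_j-w_{j-1})}{\rho_j},
\qquad w_0=w_{n+1}=0 .
\]
With $\mathbf e=(1,0,\dots,0)$ and products taken componentwise, the model is
\begin{equation}\label{G}
\begin{cases}
\dot S=\cL S+S^0\mathbf e-f_1(S)u-f_2(S)v,\\
\dot u=\cL u+f_1(S)u,\qquad \dot v=\cL v+f_2(S)v .
\end{cases}
\end{equation}
The standard gradostat is the case $\rho_j=p_j=1$. Here $z$ solves
$\cL z+S^0\mathbf e=0$, and $\Lambda(q)$ is the largest eigenvalue of
$\cL+\operatorname{diag}q$.

\begin{tm}[The gradostat]\label{T4}
Theorems \ref{T1}, \ref{T2} and \ref{T3} hold for \eqref{G}, for every $n\ge2$.
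\end{tm}

Our last theorem shows that both the assumption on the growth functions and the
one-dimensional geometry are needed.

\begin{tm}[Instability and non-uniqueness]\label{T5}
\leavevmode
\begin{description}
\item[(i)] Let $g_1,g_2$ be growth functions as in {\bf (H)}, and suppose that
$g_1'/g_2'$ is not monotone on $(0,\infty)$. Then there are positive constants
$d,\gamma,S^0,m_1,m_2$ such that \eqref{HW} with $f_i=m_ig_i$ has a linearly
unstable coexistence state.
\item[(ii)] Let $N\ge2$, and let $a_1\ne a_2$ be positive. There are a smooth
bounded domain $\Omega\subset\R^N$, a smooth function $S^0\ge0$ on
$\partial\Omega$, and positive constants $d,\gamma,m_1,m_2$ such that, with $f_i$
given by \eqref{monod}, the problem
\begin{equation}\label{PN}
\begin{cases}
d\Delta S=f_1(S)u+f_2(S)v & \text{in }\Omega,\\
d\Delta u+f_1(S)u=d\Delta v+f_2(S)v=0 & \text{in }\Omega,\\
\partial_\nu S+\gamma S=S^0,\quad
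\partial_\nu u+\gamma u=\partial_\nu v+\gamma v=0 & \text{on }\partial\Omega
\end{cases}
\end{equation}
has at least two positive solutions.
\end{description}
\end{tm}

\begin{rk}
\begin{description}
\item[(i)] Concavity cannot replace {\bf (H1)}, since Theorem \ref{T5} (i) applies
to $g_1(s)=s/(1+s)$ and $g_2(s)=1-e^{-s}$.
\item[(ii)] Our starting point is the method of Salako and Shen \cite{SaSh} for a
chemotaxis system with a heterogeneous logistic source. They divide one positive
solution by another, which removes the heterogeneous growth rate from the
equation. They then improve bounds on the quotient by repeated comparison at
large times. Their iteration contracts because the coupling is small.

There is no small coupling in \eqref{P}. We therefore run the repeated comparison
to its limit, as in the classical monotone schemes (see \cite{Pao}), and obtain
two ordered saturated states. To show that these agree, we examine the quotients
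of their components at one point. The choice of that point, in Lemma
\ref{crossing}, is the main new step. Comparisons of logarithmic derivatives are
also a familiar tool for competition in rivers (see \cite{LoLu}).
\end{description}
\end{rk}

Section 2 contains the preliminary lemmas. Theorems \ref{T1} and \ref{T3} are
proved in Section 3, and Theorems \ref{T2} and \ref{T5} (i) in Section 4.
Section 5 treats the gradostat, and Section 6 proves Theorem \ref{T5} (ii).

\section{Preliminary lemmas}

For $w_1,w_2\in C^2([0,1])$ with $Bw_1=Bw_2=0$ and $w_1>0$, set
\[
W[w_1,w_2]=p\,(w_1w_2'-w_2w_1')=p\,w_1^2\Big(\frac{w_2}{w_1}\Big)'.
\]
The equation for the quotient $w_2/w_1$ then reads
\begin{equation}\label{W}
W[w_1,w_2]'=\rho\,(w_1\cL w_2-w_2\cL w_1),\qquad
W[w_1,w_2]=0\ \text{ at }x=0,1 .
\end{equation}
Let $w\ge0$ solve $\cL w+qw=0$, $Bw=0$. At a zero of $w$ in $[0,1]$ we also have
$w'=0$. So either $w\equiv0$, or $w>0$ on $[0,1]$ and $\Lambda(q)=0$.

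The first lemma is standard (see \cite{CaCo,HsWa}). We prove it in the form that
we need.

\begin{lem}\label{scalar}
Let $f:\R\to\R$ be locally Lipschitz and strictly increasing with $f(0)=0$, and
let $h\in C^1([0,1])$. The problem
\begin{equation}\label{log}
w_t=\cL w+f(h-w)w,\qquad Bw=0,
\end{equation}
has exactly one steady state $\Theta=\Theta[f,h]\ge0$ with
$\Lambda(f(h-\Theta))\le0$. It is positive if and only if $\Lambda(f(h))>0$. Every
solution with nonnegative, nonzero initial datum converges to $\Theta$ uniformly.
Moreover, $\Theta[f,h]$ is nondecreasing in $f$ and in $h$, and continuous in $h$
for the uniform norm.
\end{lem}

\begin{proof}
Let $w,\hat w\ge0$ be steady states for $(f,h)$ and $(\hat f,\hat h)$, where
$f\le\hat f$, $h\le\hat h$ and $\Lambda(\hat f(\hat h-\hat w))\le0$. We claim that
$w\le\hat w$. We may suppose that $w>0$. Then $\hat w>0$, since otherwise
$0=\Lambda(f(h-w))<\Lambda(\hat f(\hat h))\le0$. By \eqref{W}, the quotient
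$R=w/\hat w$ satisfies
\[
(p\hat w^2R')'=\rho w\hat w\big(\hat f(\hat h-\hat w)-f(h-w)\big),
\qquad R'(0)=R'(1)=0 .
\]
The right side is positive where $R>1$. Multiplying by $(R-1)_+$ and integrating,
we get $R\le1$. The claim gives uniqueness and monotonicity.

Large constants are supersolutions of \eqref{log}, and the solutions starting
from them decrease to steady states. If $\Lambda(f(h))\le0$, then $\Theta=0$, and
these limits vanish by the claim. If $\Lambda(f(h))>0$, small multiples of the
principal eigenfunction of $\cL+f(h)$ are subsolutions. The solutions starting
from them increase to a positive steady state, which is unique by the claim. At
time $1$, any nonzero solution lies between such a subsolution and a large
constant. This proves existence and convergence.

Finally, let $h_k\to h$ uniformly. For large $k$ we have
$\Theta[f,h_k]\le\Theta[f,h+1]$, so the sequence is bounded in $C^2$. Every limit
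point is a steady state $w\ge0$ with $\Lambda(f(h-w))\le0$, and so equals
$\Theta[f,h]$.
\end{proof}

We write $\Theta_i[h]=\Theta[f_i,h]$, so that $\theta_i=\Theta_i[z]$.

\begin{lem}\label{steady}
Every steady state of \eqref{P} satisfies $S=z-u-v$. Conversely, let $u,v\ge0$ and
$S=z-u-v$ satisfy
\[
\cL u+f_1(S)u=\cL v+f_2(S)v=0,\qquad Bu=Bv=0 .
\]
Then $S>0$ on $[0,1]$ and $(S,u,v)$ is a steady state. If $(u,v)\ne(0,0)$, then
$S'<0$ on $[0,1)$. The state is saturated if and only if
\begin{equation}\label{fix}
u=\Theta_1[z-v],\qquad v=\Theta_2[z-u].
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{Z}. For the converse, note that
\begin{equation}\label{Seq}
(pS')'=\rho\,\big(f_1(S)u+f_2(S)v\big),\qquad BS=(S^0,0).
\end{equation}
Multiplication by $S_-=\max\{-S,0\}$ and integration give
$\cE(S_-)+p(0)S^0S_-(0)\le0$. Hence $S\ge0$. If $S(1)=0$, then $S'(1)=0$, and so
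$S\equiv0$ by uniqueness for \eqref{Seq} as an initial value problem. This
contradicts $S^0>0$. Now $pS'$ is nondecreasing and $S'(1)\le0$, so
$S\ge S(1)>0$. If $u$ or $v$ is positive, then $pS'$ is strictly increasing, and
hence negative on $[0,1)$. The last assertion is the characterization of
$\Theta_i$ in Lemma \ref{scalar}.
\end{proof}

For $s,\tilde s>0$ let
$\delta_i(s,\tilde s)=\int_0^1f_i'(s+\tau(\tilde s-s))\,d\tau>0$, so that
\[
f_i(\tilde s)-f_i(s)=\delta_i(s,\tilde s)(\tilde s-s).
\]

\begin{lem}\label{chord}
If $f_1'/f_2'$ is strictly increasing on $(0,\infty)$, then so is $f_1/f_2$, and
$\delta_1/\delta_2$ is increasing in each of its variables.
\end{lem}

\begin{proof}
The function $\Phi=f_1\circ f_2^{-1}$ on $[0,\sup f_2)$ satisfies $\Phi(0)=0$ and
$\Phi'(f_2(s))=f_1'(s)/f_2'(s)$. So it is strictly convex. The quotient
$f_1(s)/f_2(s)$ is the slope of its chord between $0$ and $f_2(s)$. The quotient
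$\delta_1/\delta_2$ is the slope of its chord between $f_2(s)$ and
$f_2(\tilde s)$, or of its tangent if $s=\tilde s$. These slopes increase strictly
with each endpoint.
\end{proof}

The next lemma says that a decreasing nutrient profile sorts the two species
along the reactor.

\begin{lem}\label{sort}
Let $S\in C([0,1])$ be positive and strictly decreasing, and let $f_1/f_2$ be
strictly increasing on the range of $S$. Suppose that $\mu_i>0$, $w_i>0$ and
\[
\cL w_i+\mu_if_i(S)w_i=0,\qquad Bw_i=0,\qquad i=1,2,
\]
with $\mu_1,\mu_2$ constant. Then $(w_2/w_1)'>0$ on $(0,1)$.
\end{lem}

\begin{proof}
By \eqref{W}, $W=W[w_1,w_2]$ vanishes at both endpoints and
\[
W'=\rho\,w_1w_2f_2(S)\Big(\mu_1\frac{f_1(S)}{f_2(S)}-\mu_2\Big).
\]
The last factor is strictly decreasing in $x$. Since $\int_0^1W'=0$, it is first
positive and then negative. Hence $W>0$ on $(0,1)$.
\end{proof}

We shall have no control of the number of zeros of the difference $\sigma$ of two
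nutrient profiles. The following lemma selects one useful zero.

\begin{lem}\label{crossing}
Let $\sigma,A_1,A_2,J_1,J_2\in C^1([0,1])$. Suppose that $\sigma\not\equiv0$, that
$A_1,A_2>0$, and that $\kappa=A_2/A_1$ is strictly increasing. Suppose also that
\[
J_1'\ge A_1\sigma,\qquad J_2'\le A_2\sigma,\qquad J_i(0)=J_i(1)=0\quad(i=1,2).
\]
Then there is $x_0\in(0,1)$ such that
\begin{equation}\label{x0}
\sigma(x_0)=0,\qquad\sigma'(x_0)\ge0,\qquad J_1(x_0)<0,\qquad J_2(x_0)<0 .
\end{equation}
\end{lem}

\begin{proof}
Let $I_i(x)=\int_0^xA_i\sigma$. Then $I_1\le J_1$ and $J_2\le I_2$. In particular,
$I_1(1)\le0\le I_2(1)$. Let $\ell=\min I_1\le0$, and let $x_0$ be the largest
point at which this minimum is attained. Since $I_2'=\kappa\,(I_1-\ell)'$,
integration by parts gives
\begin{equation}\label{parts}
I_2(x_0)=\kappa(0)\,\ell-\int_0^{x_0}\kappa'\,(I_1-\ell).
\end{equation}
If $x_0=1$, the integral is positive, because $I_1$ is not constant and $\kappa$
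is strictly increasing. This contradicts $I_2(1)\ge0$. Hence $x_0<1$, and so
$\ell<I_1(1)\le0$. As $I_1(0)=0$, we also have $x_0>0$.

At the interior minimum $x_0$ we have $I_1'=0$ and $I_1''\ge0$. These are the first
two assertions in \eqref{x0}. The other two follow from
\[
J_1(x_0)=-\int_{x_0}^1J_1'\le\ell-I_1(1)<0,\qquad
J_2(x_0)\le I_2(x_0)\le\kappa(0)\,\ell<0 .\qedhere
\]
\end{proof}

\section{Uniqueness and global attractivity of saturated steady states}

This section contains the proofs of Theorems \ref{T1} and \ref{T3}. We begin with
uniqueness among ordered states.

\begin{prop}\label{ordered}
Assume {\bf (H1)}. If $(S,u,v)$ and $(\tilde S,\tilde u,\tilde v)$ are saturated
steady states with $u\ge\tilde u$ and $v\le\tilde v$, then they coincide.
\end{prop}

\begin{proof}
Suppose that they differ, and put
\[
P=u-\tilde u\ge0,\qquad Q=\tilde v-v\ge0,\qquad\sigma=\tilde S-S=P-Q .
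\]
By \eqref{fix}, $P\equiv0$ if and only if $Q\equiv0$. So neither vanishes
identically, and therefore $u>0$ and $\tilde v>0$. By Lemma \ref{steady}, $S$ and
$\tilde S$ are positive and strictly decreasing.

Suppose first that $f_1=cf_2$ on $[0,\infty)$ with $c\ne1$. If $c>1$, then
$\Lambda(f_1(\tilde S))>\Lambda(f_2(\tilde S))=0$. If $c<1$, then
$\Lambda(f_2(S))>\Lambda(f_1(S))=0$. Both contradict saturation. So $f_1'/f_2'$ is
strictly monotone. The hypotheses are unchanged if we interchange the two species
and also the two states. Hence we may assume that $f_1'/f_2'$ is strictly
increasing.

\smallskip
\noindent{\bf Step 1.} {\it Positive profiles for the components that may vanish.}
The function $\mu\mapsto\Lambda(\mu f_1(\tilde S))$ is continuous and strictly
increasing, is nonpositive at $\mu=1$, and tends to $+\infty$. The same holds for
$\mu\mapsto\Lambda(\mu f_2(S))$. So there are $\mu_1,\mu_2\ge1$ and
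$\varphi,\psi>0$ such that
\[
\cL\varphi+\mu_1f_1(\tilde S)\varphi=0,\qquad
\cL\psi+\mu_2f_2(S)\psi=0,\qquad B\varphi=B\psi=0 .
\]
If $\tilde u>0$, then $\mu_1=1$ and $\tilde u$ is a principal eigenfunction. Thus in
all cases $\tilde u$ is a nonnegative constant multiple of $\varphi$. Likewise $v$
is a nonnegative constant multiple of $\psi$. Lemmas \ref{chord} and \ref{sort},
applied to $S$ and to $\tilde S$, give
\begin{equation}\label{mono}
(\psi/u)'>0\quad\text{and}\quad(\tilde v/\varphi)'>0\qquad\text{on }(0,1).
\end{equation}

It follows that $\sigma\not\equiv0$. Indeed, if $S=\tilde S$, then $\varphi$ is a
multiple of $u$ and $\psi$ is a multiple of $\tilde v$. The nonzero function $P=Q$
is then a multiple of both $u$ and $\psi$, contrary to \eqref{mono}.

\smallskip
\noindent{\bf Step 2.} {\it The quotients between the two states.}
Let $J_1=W[\varphi,u]$ and $J_2=W[\tilde v,\psi]$, and put
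\[
A_1=\rho\,\varphi u\,\delta_1(S,\tilde S),\qquad
A_2=\rho\,\tilde v\psi\,\delta_2(S,\tilde S).
\]
By \eqref{W} and $\mu_1,\mu_2\ge1$,
\begin{align*}
J_1'&=\rho\,\varphi u\,\big(\mu_1f_1(\tilde S)-f_1(S)\big)\ge A_1\sigma,\\
J_2'&=\rho\,\tilde v\psi\,\big(f_2(\tilde S)-\mu_2f_2(S)\big)\le A_2\sigma .
\end{align*}
Furthermore,
\[
\frac{A_2}{A_1}=\frac{\psi}{u}\cdot\frac{\tilde v}{\varphi}\cdot
\frac{\delta_2(S,\tilde S)}{\delta_1(S,\tilde S)} .
\]
The first two factors are strictly increasing by \eqref{mono}. The third is
increasing by Lemma \ref{chord}, since $S$ and $\tilde S$ decrease. So Lemma
\ref{crossing} provides a point $x_0$ satisfying \eqref{x0}.

\smallskip
\noindent{\bf Step 3.} {\it The contradiction.}
All functions are now evaluated at $x_0$. The inequalities $J_1<0$ and $J_2<0$,
together with \eqref{mono}, give
\[
\frac{u'}{u}<\frac{\varphi'}{\varphi},\qquad
\frac{u'}{u}<\frac{\psi'}{\psi}<\frac{\tilde v'}{\tilde v}.
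\]
We have $\tilde u'=\tilde u\varphi'/\varphi$, $v'=v\psi'/\psi$ and $P=Q$. Therefore
\[
\sigma'=P'-Q'
=P\Big(\frac{u'}{u}-\frac{\tilde v'}{\tilde v}\Big)
+\tilde u\Big(\frac{u'}{u}-\frac{\varphi'}{\varphi}\Big)
+v\Big(\frac{\psi'}{\psi}-\frac{\tilde v'}{\tilde v}\Big).
\]
The three brackets are negative. Their coefficients are nonnegative, and
$P+\tilde u=u>0$. Hence $\sigma'(x_0)<0$, which contradicts \eqref{x0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Set $\underline u_0=\underline v_0=0$ and, for $k\ge0$,
\begin{equation}\label{iter}
\begin{aligned}
\overline u_k&=\Theta_1[z-\underline v_k], &\qquad
\underline v_{k+1}&=\Theta_2[z-\overline u_k],\\
\overline v_k&=\Theta_2[z-\underline u_k], &\qquad
\underline u_{k+1}&=\Theta_1[z-\overline v_k].
\end{aligned}
\end{equation}

\noindent{\bf Eventual comparison.}
Let $(S,u,v)$ be a positive solution. We write $w_1\preceq w_2$ if
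$\limsup_{t\to\infty}\max_x(w_1-w_2)\le0$. We claim that, for $w\in C^1([0,1])$,
\begin{equation}\label{event}
w\preceq v\ \Longrightarrow\ u\preceq\Theta_1[z-w],\qquad\quad
v\preceq w\ \Longrightarrow\ \Theta_1[z-w]\preceq u .
\end{equation}
Let $w\preceq v$ and $\ep>0$. By \eqref{Z}, there is $T>0$ such that
$S\le z-w+\ep-u$ for $t\ge T$. Hence
\[
u_t\le\cL u+f_1(z-w+\ep-u)u,\qquad t\ge T .
\]
The comparison principle and Lemma \ref{scalar} give $u\preceq\Theta_1[z-w+\ep]$.
Letting $\ep\to0$ proves the first implication. The second follows in the same way
from $S\ge z-w-\ep-u$ and $u(\cdot,T)>0$.

The implications \eqref{event} also hold with the species interchanged. By
induction,
\begin{equation}\label{squeeze}
\underline u_k\preceq u\preceq\overline u_k,\qquad
\underline v_k\preceq v\preceq\overline v_k,\qquad\forall\,k\ge0 .
\end{equation}
In particular, $\underline u_k\le\overline u_k$ and
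$\underline v_k\le\overline v_k$.

\smallskip
\noindent{\bf Passage to the limit.}
The maps $w\mapsto\Theta_i[z-w]$ reverse order, and
$\underline u_1,\underline v_1\ge0$. So the lower sequences increase and the upper
sequences decrease. All four are uniformly bounded, and hence bounded in $C^2$ by
their equations. Thus they converge in $C^1$ to limits
$\underline u\le\overline u$ and $\underline v\le\overline v$.

By the continuity of $\Theta_i$, both $(\overline u,\underline v)$ and
$(\underline u,\overline v)$ satisfy \eqref{fix}. By Lemma \ref{steady} they define
saturated steady states, and by Proposition \ref{ordered} these coincide. Call the
common state $E^*$. It does not depend on the solution, since \eqref{iter} does
not. By \eqref{squeeze} and \eqref{Z}, every positive solution converges uniformly
to $E^*$.

\smallskip
\noindent{\bf Uniqueness and identification.}
Any saturated steady state satisfies \eqref{fix}. By induction, its components
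obey $\underline u_k\le u\le\overline u_k$ and
$\underline v_k\le v\le\overline v_k$ for all $k$. So it equals $E^*$. In
particular, any coexistence state equals $E^*$.

The state $E_1$ is saturated exactly when $\Lambda_2\le0$, and $E_2$ is saturated
exactly when $\Lambda_1\le0$. This gives (i) and (ii). By \eqref{fix}, $v^*=0$
forces $E^*=E_1$, and $u^*=0$ forces $E^*=E_2$. Both are impossible when
$\Lambda_1,\Lambda_2>0$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The extended function $f_2$ is nondecreasing in $m_2$. By Lemma \ref{scalar} and
induction in \eqref{iter}, $\overline u_k$ is nonincreasing in $m_2$ and
$\underline v_k$ is nondecreasing. The same then holds for $u^*$ and $v^*$. For
bounded $m_2$ the states $E^*$ are bounded in $C^2$, and a limit of saturated
states is saturated. So uniqueness implies that $E^*$ is continuous in $m_2$.

The rate $\Lambda_2$ is continuous and strictly increasing in $m_2$. It is negative
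for small $m_2$ and positive for large $m_2$. Let $m_*$ be its zero. Then $v^*=0$
if and only if $m_2\le m_*$.

For large $m_2$ we have $f_2>f_1$ on $(0,\infty)$. Then
$\Lambda(f_1(S^*))<\Lambda(f_2(S^*))\le0$, and so $u^*=0$. By monotonicity and
continuity, the set of $m_2$ for which $u^*=0$ is an interval $[m^*,\infty)$. Here
$m^*>m_*$, because $u^*=\theta_1\not\equiv0$ for $m_2\le m_*$.
\end{proof}

\section{Stability and instability of coexistence states}

Here we prove Theorems \ref{T2} and \ref{T5} (i). Let $(S,u,v)$ be a coexistence
state. In the variables $(Z,u,v)$, the linearization of \eqref{P} at this state is
block triangular. One diagonal block is $\cL$, whose spectrum is negative. If we
write the perturbation of $(u,v)$ as $(P,-Q)$, the eigenvalue problem for the other
block is
\begin{equation}\label{eig}
\begin{cases}
\lambda P=\cL P+f_1(S)P-uf_1'(S)(P-Q),\\
\lambda Q=\cL Q+f_2(S)Q+vf_2'(S)(P-Q),\\
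BP=BQ=0 .
\end{cases}
\end{equation}
Its off-diagonal coefficients are positive. By the Krein--Rutman theorem, it has a
real eigenvalue $\lambda^*$ with $P,Q>0$ on $[0,1]$, and every eigenvalue has real
part at most $\lambda^*$ (see \cite[Section 7.6]{Smith}). So the state is linearly
stable if $\lambda^*<0$, and linearly unstable if $\lambda^*>0$.

\begin{lem}\label{sign}
Suppose that $v/u$ is strictly increasing, and let
\[
\kappa=\frac{v^2f_2'(S)}{u^2f_1'(S)} .
\]
If $\kappa$ is strictly increasing, then $\lambda^*<0$. If $\kappa$ is strictly
decreasing, then $\lambda^*>0$.
\end{lem}

\begin{proof}
Let $(P,Q)$ be the positive eigenfunction and $\sigma=P-Q$. If $\sigma\equiv0$,
then $P$ is a principal eigenfunction of both $\cL+f_1(S)$ and $\cL+f_2(S)$, which
makes $v/u$ constant. Hence $\sigma\not\equiv0$. Put
\[
J_1=W[u,P],\quad J_2=W[Q,v],\quad A_1=\rho u^2f_1'(S),\quad A_2=\rho v^2f_2'(S).
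\]
By \eqref{W} and \eqref{eig},
\[
J_1'=A_1\sigma+\lambda^*\rho\,uP,\qquad J_2'=A_2\sigma-\lambda^*\rho\,vQ .
\]
If $\kappa$ is strictly increasing and $\lambda^*\ge0$, Lemma \ref{crossing}
applies. If $\kappa$ is strictly decreasing and $\lambda^*\le0$, it applies with the
indices $1$ and $2$ interchanged. In both cases we obtain $x_0$ satisfying
\eqref{x0}. At this point $P=Q>0$ and
\[
\frac{P'}{P}<\frac{u'}{u}\le\frac{v'}{v}<\frac{Q'}{Q}.
\]
Thus $\sigma'(x_0)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\Lambda(f_1(S^*))=\Lambda(f_2(S^*))=0$, the constant case in {\bf (H1)} does
not occur. After relabelling the species, $f_1'/f_2'$ is strictly increasing. By
Lemmas \ref{steady}, \ref{chord} and \ref{sort}, both $v^*/u^*$ and
$f_2'(S^*)/f_1'(S^*)$ are strictly increasing in $x$. Lemma \ref{sign} gives
$\lambda^*<0$.

Fix $0<\alpha<\min\{-\lambda^*,-\Lambda(0)\}$. Because $S^*>0$, the nonlinearity is
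$C^2$ near $E^*$ in $C([0,1])^3$. By the principle of linearized stability
(\cite[Section 9.1]{Lun}), solutions that start in a small neighborhood of $E^*$
approach it at the rate $e^{-\alpha t}$. By Theorem \ref{T1}, every positive
solution enters this neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5} (i)]
Let $r=g_1/g_2$, $k=g_1'/g_2'$ and $\omega=kg_2-g_1$ on $(0,\infty)$. Then
\[
r'=\frac{g_2'}{g_2^2}\,\omega,\qquad\omega'=g_2k' .
\]
Suppose that $r'k'\ge0$ everywhere. Then $\omega^2$ is nondecreasing. So $\omega$
vanishes on an initial interval, possibly empty, and has one sign afterwards. It
follows that $\omega$ is monotone, and hence so is $k$, contrary to the hypothesis.
Thus $r'k'<0$ at some point $s_*>0$. After relabelling the species, $r'>0>k'$ on an
open interval $Y\ni s_*$.

For parameters $\ep,\gamma,\mu_1,\mu_2$, consider the initial value problem
\begin{gather*}
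S''=U_1g_1(S)+U_2g_2(S),\qquad U_i''=-\gamma\mu_ig_i(S)U_i\quad(i=1,2),\\
(S,U_1,U_2)(1)=(s_*,\ep,\ep),\qquad(S,U_1,U_2)'(1)=-\gamma\,(s_*,\ep,\ep).
\end{gather*}
For $\gamma=0$ we have $U_i\equiv\ep$, and $S$ does not depend on $\mu_1,\mu_2$. Fix
$\ep>0$ so small that this $S$ exists on $[0,1]$ and takes values in $Y$. At
$\gamma=0$ the equations
\[
\mu_i\int_0^1g_i(S)U_i=\ep,\qquad i=1,2,
\]
have a positive solution $(\mu_1,\mu_2)$, at which their Jacobian is diagonal and
invertible. By the implicit function theorem, this solution continues to small
$\gamma>0$. Integration of the equation for $U_i$ then gives $U_i'(0)=0$. Therefore
$(S,u,v)=(S,U_1/m_1,U_2/m_2)$ is a coexistence state of \eqref{HW} with
\[
d=1,\qquad m_i=\gamma\mu_i,\qquad S^0=-S'(0)>0 .
\]

For small $\gamma$, the range of $S$ lies in a fixed compact subset of $Y$. By Lemma
\ref{sort}, $v/u$ is strictly increasing. Since $S''$ has a positive lower bound
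and $S'(1)\le0$, we have $-S'(x)\ge c(1-x)$. The function $U_1U_2'-U_2U_1'$ vanishes
at $x=1$ and has derivative $O(\gamma)$. Hence
\[
(\ln\kappa)'=2\,\frac{U_1U_2'-U_2U_1'}{U_1U_2}-\frac{k'(S)}{k(S)}\,S'
\le(C\gamma-c')(1-x),
\]
with positive constants $c,c',C$ independent of $\gamma$. For small $\gamma$ the
function $\kappa$ is thus strictly decreasing, and Lemma \ref{sign} gives
$\lambda^*>0$.
\end{proof}

\section{Uniqueness and stability in the gradostat}

\begin{proof}[Proof of Theorem \ref{T4}]
We give the discrete form of each step that used the variable $x$. The matrix $\cL$
is irreducible and has nonnegative off-diagonal entries. It is symmetric and
negative definite for the weights $\rho_j$, with
$\cE(w)=\sum_{j=0}^np_j(w_{j+1}-w_j)^2$. So the properties of $\Lambda$, the
estimate \eqref{Z} and the comparison principle remain valid. The
Perron--Frobenius theorem replaces the Krein--Rutman theorem. Define
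\[
W[w,y]_j=p_j(w_jy_{j+1}-w_{j+1}y_j),\qquad0\le j\le n .
\]
In place of \eqref{W} we have
\[
W_j-W_{j-1}=\rho_j(w\cL y-y\cL w)_j,\qquad W_0=W_n=0 .
\]
Lemma \ref{scalar} follows as before, with summation by parts.

\smallskip
\noindent{\it Lemma \ref{steady}.}
The nutrient satisfies $(\operatorname{diag}c-\cL)S=S^0\mathbf e$ with $c\ge0$,
because $f_i(s)$ has the sign of $s$. This matrix is an irreducible nonsingular
$M$-matrix, so its inverse is positive and $S>0$. Since $(\cL S)_j\ge0$ for
$j\ge2$, the sequence $p_j(S_{j+1}-S_j)$, $1\le j\le n$, is nondecreasing. Its last
term is $-p_nS_n<0$. Hence $S_1>\dots>S_n$.

\smallskip
\noindent{\it Lemma \ref{sort}.}
The increments of $W[w_1,w_2]$ sum to zero, and they have the signs of a strictly
decreasing sequence. So $W_j>0$ for $1\le j<n$. That is, $w_2/w_1$ is strictly
increasing.

\smallskip
\noindent{\it Lemma \ref{crossing}.}
Replace $J_i'$ by $J_{i,j}-J_{i,j-1}$ in the hypotheses, and let
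$I_{i,j}=\sum_{l=1}^jA_{i,l}\sigma_l$. Let $j$ be the last index in
$\{0,\dots,n\}$ at which $I_1$ takes its minimum $\ell$. Since
$I_{1,n}\le0=I_{1,0}$, we have $j\ge1$. In place of \eqref{parts},
\[
I_{2,j}=\kappa_1\ell-\sum_{l=1}^{j-1}(\kappa_{l+1}-\kappa_l)(I_{1,l}-\ell).
\]
If $j=n$, then $I_{2,n}\ge0$ forces $\ell=0$ and $I_1\equiv0$, contrary to
$\sigma\ne0$. So $j<n$ and $\ell<I_{1,n}\le0$. As before,
$J_{1,j}\le\ell-I_{1,n}$ and $J_{2,j}\le\kappa_1\ell$. Thus
\begin{equation}\label{j0}
\sigma_j\le0<\sigma_{j+1},\qquad J_{1,j}<0,\qquad J_{2,j}<0 .
\end{equation}

\smallskip
\noindent{\it Proposition \ref{ordered} and Lemma \ref{sign}.}
Only the final contradictions change. In Proposition \ref{ordered}, put
$r=u_{j+1}/u_j$ and $\tilde r=\tilde v_{j+1}/\tilde v_j$. By \eqref{j0} and the
monotonicity of $\psi/u$,
\[
r<\frac{\varphi_{j+1}}{\varphi_j},\qquad r<\frac{\psi_{j+1}}{\psi_j}<\tilde r .
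\]
Hence $\tilde u_{j+1}\ge r\tilde u_j$ and $v_{j+1}\le\tilde rv_j$. This means that
\begin{equation}\label{PQ}
P_{j+1}\le rP_j,\qquad Q_{j+1}\ge\tilde rQ_j .
\end{equation}
In Lemma \ref{sign}, \eqref{PQ} follows directly from \eqref{j0}, with the same $r$
and with $\tilde r=v_{j+1}/v_j>r$. In both cases $Q_j\ge0$, and so
\[
\sigma_{j+1}\le rP_j-\tilde rQ_j\le r\sigma_j\le0 .
\]
This contradicts \eqref{j0}.

\smallskip
The proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3} use only these statements,
Lemma \ref{chord}, compactness and the principle of linearized stability. They
therefore apply to \eqref{G}.
\end{proof}

\section{Non-uniqueness of coexistence states in higher dimensions}

In this section we prove Theorem \ref{T5} (ii). The reactor consists of three
chambers in a row and is fed in the first and the third. The washout is so slow
that both species are almost uniformly distributed. Their growth then depends only
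on the values taken by the nutrient, and not on where they are taken. The two
coexistence states differ, to leading order, by an exchange of the nutrient levels
in the second and third chambers.

\begin{proof}[Proof of Theorem \ref{T5} (ii)]
Let $g_i(s)=s/(a_i+s)$, $g=(g_1,g_2)$ and $\one=(1,1)$.

\smallskip
\noindent{\bf Step 1.} {\it An algebraic system.}
For $\tau>0$ put
\[
F_3=\one\cdot g(1),\qquad F_1=2+F_3,\qquad b=\one+g(1)+g(1+\tau).
\]
For $\eta>0$, consider the following equations for $(s_1,s_2,s_3)$ and
$c=(c_1,c_2)$:
\begin{gather}
\label{alg1}
\begin{cases}
\eta(s_1-s_2)+c\cdot g(s_1)=F_1,\\
\eta(2s_2-s_1-s_3)+c\cdot g(s_2)=0,\\
\eta(s_3-s_2)+c\cdot g(s_3)=F_3,
\end{cases}\\
\label{alg2}
g(s_1)+g(s_2)+g(s_3)=b .
\end{gather}
Substitute $s_1=y/\eta$ with $y>0$. Since $g_i(y/\eta)=y/(a_i\eta+y)$, the system
extends smoothly to $\eta=0$, where it becomes
\begin{gather*}
y+c\cdot\one=F_1,\qquad y=c\cdot g(s_2),\qquad c\cdot g(s_3)=F_3,\\
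g(s_2)+g(s_3)=g(1)+g(1+\tau).
\end{gather*}
The second line has the solutions $(s_2,s_3)=(1,1+\tau)$ and $(1+\tau,1)$. Both are
nondegenerate, because $g_1'/g_2'$ is injective. The first line is linear in
$(y,c)$. At $s_2=s_3=1$ it is nonsingular, because $g_1(1)\ne g_2(1)$, and its
solution is $y=F_3$, $c=\one$. Fix $\tau$ small, and then $\eta$ small. By the
implicit function theorem, \eqref{alg1}--\eqref{alg2} has two positive
nondegenerate solutions.

For given $c_1,c_2>0$, the Jacobian of \eqref{alg1} in $s$ is positive definite on
$[0,\infty)^3$. So \eqref{alg1} has at most one nonnegative solution $s[c]$. In
particular, our two solutions have different values $c^1,c^2$ of $c$. Choose
disjoint closed discs $K_1,K_2\subset(0,\infty)^2$ centered at $c^1,c^2$. If they
are small, then $s[c]$ exists and is smooth on $K=K_1\cup K_2$, and
\[
G(c)=g(s_1[c])+g(s_2[c])+g(s_3[c])
\]
maps each disc diffeomorphically onto a neighborhood of $b$. Adding the equations
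in \eqref{alg1}, we also find that
\begin{equation}\label{cap}
F_1+F_3<3\,c\cdot\one,\qquad\forall\,c\in K .
\end{equation}

\smallskip
\noindent{\bf Step 2.} {\it The domain and the nutrient equation.}
Take a smooth bounded convex domain of volume $1$ whose boundary is flat and
perpendicular to the $x_1$-axis near the two points where it meets that axis. Let
$D_1,D_2,D_3$ be translates of it along the axis, with gaps of length $1$. Join
$D_j$ to $D_{j+1}$ by a circular cylinder $T_j$ about the axis, with cross section
of measure $\eta/d$. Smooth the junctions by adding, inside the gaps, a set of
volume at most $d^{-2}$. For large $d$ this gives a smooth domain
$\Omega=\Omega_d$.

Fix a smooth $F\ge0$ on $\partial D_1\cup\partial D_3$, supported away from the flat
parts, with integral $F_j$ over $\partial D_j$ for $j=1,3$. Extend it by zero to the
rest of $\partial\Omega$. For $c\in K$ consider
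\begin{equation}\label{nut}
d\Delta S=c\cdot g(S)\ \text{ in }\Omega,\qquad
d\,\partial_\nu S=F\ \text{ on }\partial\Omega .
\end{equation}
Let $\zeta$ solve $d\Delta\zeta=(F_1+F_3)/|\Omega|$, $d\,\partial_\nu\zeta=F$. By
\eqref{cap} and $|\Omega|>3$, the function $M+\zeta$ is a supersolution of
\eqref{nut} for large $M$. Zero is a subsolution and not a solution. So \eqref{nut}
has a solution $S[c]$ that is positive on $\overline\Omega$. Since $c\cdot g'>0$,
this solution is unique, nondegenerate and smooth in $c$. We claim that
\begin{equation}\label{conv}
G_d(c):=\int_\Omega g(S[c])\longrightarrow G(c)
\quad\text{uniformly on $K$ as }d\to\infty .
\end{equation}

Take sequences $d\to\infty$ and $c\to c^0$ in $K$. Write $S=S[c]$, let
$X=d^{1/2}\|\nabla S\|_{L^2(\Omega)}$, and let $\bar s_j$ be the mean of $S$ over
$D_j$. By the Poincar\'e and trace inequalities, there is $q>2$ such that
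\begin{equation}\label{poinc}
\|S-\bar s_j\|_{L^2(D_j)}+\|S-\bar s_j\|_{L^q(\partial D_j)}\le Cd^{-1/2}X .
\end{equation}
By H\"older's inequality, the mean of $S$ over an end of a cylinder lying in
$\partial D_j$ differs from $\bar s_j$ by at most $Cd^{1/q-1/2}X$. Hence
\begin{equation}\label{flux}
d\int_{T_j}\partial_{x_1}S=\eta(\bar s_{j+1}-\bar s_j)+o(1)X .
\end{equation}
The left side is at most $\eta^{1/2}X$ in absolute value, so
$|\bar s_{j+1}-\bar s_j|\le CX$.

Now test \eqref{nut} with $S-\bar s_1$. The part of $\Omega$ outside the chambers
has volume $O(1/d)$, and $\bar s_1-S\le\bar s_1$ there. We get
\[
X^2=\int_{\partial\Omega}F\,(S-\bar s_1)+\int_\Omega c\cdot g(S)\,(\bar s_1-S)
\le CX+\frac{C\bar s_1}{d}.
\]
Suppose that $\bar s_1\to\infty$ along a subsequence. Then $X=o(\bar s_1)$, and
$S/\bar s_1\to1$ in $L^2(D_j)$ for each $j$. Consequently
\[
F_1+F_3=\int_\Omega c\cdot g(S)\longrightarrow3\,c^0\cdot\one,
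\]
contrary to \eqref{cap}. So $X$ and all the $\bar s_j$ are bounded.

Next test \eqref{nut} with the continuous function of $x_1$ that equals $1$ on one
chamber, equals $0$ on the other two, and is affine in the gaps. The smoothed
junctions contribute $O(d^{-1/2})$. By \eqref{poinc} and \eqref{flux}, every limit
point of $(\bar s_1,\bar s_2,\bar s_3)$ solves \eqref{alg1} with $c=c^0$. Thus
$\bar s_j\to s_j[c^0]$, and \eqref{conv} follows from \eqref{poinc}.

By \eqref{conv} and the stability of the Brouwer degree, we can fix $d$ so large
that every point near $b$ has a preimage under $G_d$ in the interior of each disc.
By Sard's theorem, we can choose such a point $b'=(b_1',b_2')$ that is a regular
value of $G_d$.

\smallskip
\noindent{\bf Step 3.} {\it Slow washout.}
Let $S^0=F/d$, $\mu_i=d|\partial\Omega|/b_i'$ and $m_i=\gamma\mu_i$. Put
$U_1=m_1u$ and $U_2=m_2v$, and let $\Pi$ be the operator that subtracts the mean
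over $\Omega$. For $\gamma>0$, the divergence theorem shows that \eqref{PN} is
equivalent to
\begin{equation}\label{red}
\begin{cases}
\Pi\big(d\Delta U_i+\gamma\mu_ig_i(S)U_i\big)=0,\qquad
\partial_\nu U_i+\gamma U_i=0,\\[2pt]
d\Delta S=U_1g_1(S)+U_2g_2(S),\qquad\partial_\nu S+\gamma S=S^0,\\[2pt]
\mu_i\int_\Omega g_i(S)U_i=d\int_{\partial\Omega}U_i,
\end{cases}
\qquad i=1,2 .
\end{equation}
At $\gamma=0$, the first line says that $U_i$ is a constant $c_i$. The second says
that $S=S[c]$, and the third that $c_i\big(G_{d,i}(c)-b_i'\big)=0$. So Step 2 gives
two positive solutions at $\gamma=0$.

At each of them, the linearization of \eqref{red} is an isomorphism on the usual
H\"older spaces. Indeed, the first line determines the mean free parts of the
variations of $U_1,U_2$. The second determines the variation of $S$ in terms of the
variation of $c$. The third then determines the variation of $c$, because
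$DG_d(c)$ is invertible. By the implicit function theorem, both solutions continue
to small $\gamma>0$. They remain positive and distinct, and they solve \eqref{PN}
with the same parameters.
\end{proof}

\end{document}
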